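\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\vv}{\mathsf{v}}

\begin{document}

\title{Cutoff for the L\'evy transformation\\ and Ocone martingales.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T^nB$ be the $n$-th L\'evy transform of a Brownian motion $B$, and suppose that the
whole path of $B$ is known except on $(0,\eps)$. We prove that the conditional law of $T^nB$
is close to a Dirac mass when $n-\log_2\log(1/\eps)\to-\infty$, and close to the Wiener
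measure when $n-\log_2\log(1/\eps)\to+\infty$. Both conditions are necessary. The second
statement is a uniform form of mixing, which exactness alone does not imply. We deduce the
number of iterations after which all local martingales whose quadratic variation ignores the
first $\eps$ units of Brownian time become asymptotically Ocone.
\end{abstract}

\section{Introduction and main results}

A continuous local martingale $M$ with $M_0=0$ is called {\it Ocone} if it has the law of a
Brownian motion run with an independent continuous clock. When $M$ is divergent, this means
that $\langle M\rangle$ is independent of the Dambis-Dubins-Schwarz Brownian motion
$\beta^M$. Ocone \cite{oc} characterized these martingales by the invariance of their law under
integration of all predictable signs. Dubins, \'Emery and Yor \cite{dey} asked whether it is
enough to test the single {\it L\'evy transformation}
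\[TM=\int_0^{\cdot}\sgn(M_s)\,dM_s\,,\]
and they showed that this amounts to the ergodicity of $T$ for the Wiener measure.
Chaumont and Vostrikova \cite{cv}, and then Brossard and Leuridan \cite{bl2}, obtained a
characterization of the same kind with reflections at levels tending to $0$ in place of $T$.

The dynamics of $T$ resisted analysis for a long time. Dubins and Smorodinsky \cite{ds} proved
that a random walk analogue is a Bernoulli shift. Malric \cite{ma} proved that almost every
Brownian orbit is dense, see also \cite{bl1}. Prokaj \cite{pr1,pr2} gave sufficient conditions
for mixing and exactness. Very recently Ling \cite{li} verified one of them: {\it $T$ is
exact, hence mixing and ergodic.} Thus, for a Brownian motion $B$ and any square integrable
functional $f$,
\[\e\left[f(B)\,|\,T^nB\right]\longrightarrow\e f(B)\,.\]

Exactness says that a distant iterate carries almost no information on a given functional of
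the path. In this paper we study the opposite direction: how much of the path must be known
to predict its iterates? For $\eps>0$, let
\[\G_\eps=\sigma(B_t,\ t\ge\eps)\,.\]
Exactness gives no information on the law of $T^nB$ given $\G_\eps$. For instance, the
transformation $B\mapsto B_{1+\cdot}-B_1$ is exact, and all its iterates are
$\G_1$-measurable. For the L\'evy transformation, very little seems to be missing from
$\G_\eps$. After time $\eps$, the process $T^nB$ is determined by $\G_\eps$ and by the $n$ numbers
$(T^kB)_\eps$, $1\le k\le n$, each of order $\sqrt\eps$. Our main result shows that this
missing information nevertheless makes prediction impossible, and it locates the transition
within a bounded number of iterations. We write $L^2$ for the space of square integrable
functionals on the Wiener space.

\begin{theorem}\label{main1}
Let $(\eps_n)_{n\ge1}$ be a sequence in $(0,1)$ and set $\lambda_n=2^{-n}\log(1/\eps_n)$.
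\begin{itemize}
\item[$(i)$] The convergence $\|\e[f(T^nB)\,|\,\G_{\eps_n}]-f(T^nB)\|_2\to0$ holds for
every $f\in L^2$ if and only if $\lambda_n\to\infty$.
\item[$(ii)$] The convergence $\|\e[f(T^nB)\,|\,\G_{\eps_n}]-\e f(B)\|_2\to0$ holds for
every $f\in L^2$ if and only if $\lambda_n\to0$.
\end{itemize}
Both conditions remain sufficient when $\G_{\eps_n}$ is replaced by
$\sigma(B_{j\eps_n},\,j\ge1)$.
\end{theorem}

\begin{rem}
In the language of Markov chains, there is a cutoff at time $\log_2\log(1/\eps)$, with a
bounded window. To our knowledge, part $(ii)$ is new already for a fixed $\eps$. It gives, for every
Borel set $C$ of paths,
\[\sup_{A\in\G_{\eps_n}}\big|\p(A\cap\{T^nB\in C\})-\p(A)\,\p(B\in C)\big|\longrightarrow0\,.\]
Ordinary mixing treats one event $A$ at a time. The last assertion of the theorem also shows
that no scheme based on a grid of mesh $\eps$ can follow a Brownian orbit beyond the cutoff.
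\end{rem}

Let $\mathcal M_\eps$ be the class of divergent continuous local martingales $M$, with $M_0=0$,
such that $\langle M\rangle$ and $\beta^M$ are conditionally independent given
$(\beta^M_t)_{t\ge\eps}$. It contains all divergent Ocone martingales. It also contains every divergent $M$
whose clock is a functional of $(\beta^M_t)_{t\ge\eps}$, however irregular.

\begin{theorem}\label{main2}
With the notation of Theorem $\ref{main1}$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\lambda_n\to0$.
\item[$(ii)$] For any sequence $M_n\in\mathcal M_{\eps_n}$ such that the processes
$\langle M_n\rangle$ are tight, every limit point in law of $(T^nM_n)$ is an Ocone local
martingale.
\end{itemize}
\end{theorem}

\begin{rem}
These results do not decide whether $T$ is Bernoulli, as its discrete analogue is. That
question remains open. Nor do we reprove Ling's theorem: the ergodicity of $T$ is used once,
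in $(\ref{erg})$ below.
\end{rem}

The time $\log_2\log(1/\eps)$ has a simple origin. Local time has H\"older exponent about $1/2$ in
space, so one step of $T$ turns an error $\delta$ into an error $\sqrt\delta$. The
corresponding upper bound goes back to Barlow and Yor \cite{by}, and it gives the
sufficiency in Theorem \ref{main1} $(i)$. The difficulty lies in $(ii)$. Two paths which agree
after time $\eps$ keep the same increments up to a sign at every step, so their separation does not
imply their independence. We must exclude that sign changes made at different steps cancel.
To do so, we use perturbations which are too small to alter the earlier signs, but large
enough to spread the position of the current iterate. This use of unstable directions is in
the spirit of Hopf's argument \cite{ho}. The device of two conditionally independent copies
is borrowed from the theory of noise sensitivity \cite{bks}.

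Section \ref{ampl} describes how a small perturbation grows and shows that it smooths the law of
the iterates. Theorem \ref{main1} is proved in Section \ref{proof1}, and Theorem \ref{main2} in
Section \ref{proof2}.

\section{Amplification of a small perturbation}\label{ampl}

We set $\sgn(0)=1$, $B^k=T^kB$ and $h^k_t=\prod_{j<k}\sgn(B^j_t)$, so that
$B^k=\int h^k\,dB$. Local times are occupation densities. By Tanaka's formula and Skorokhod's
lemma (see \cite{ry}, Chapter VI), $B^{k+1}$ is $|B^k|$ minus the local time of $B^k$ at $0$, and
\begin{equation}\label{sko}
|B^k_t|=B^{k+1}_t-\min_{s\le t}B^{k+1}_s\,.
\end{equation}
The letter $C$ denotes constants which may change from line to line. They never depend on
$\eps$ or $k$.

\subsection{Two copies of the Brownian motion}

Fix $\eps\in(0,1)$. An {\it $\eps$-copy} of $B$ is a process $\tilde B$ such that $B$ and
$\tilde B$ are independent and identically distributed conditionally on $\G_\eps$. It agrees
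with $B$ after time $\eps$, and is a new Brownian bridge on $[0,\eps]$. For $f\in L^2$,
\begin{equation}\label{copy}
\begin{aligned}
\|f(B^n)-f(\tilde B^n)\|_2^2&=2\,\|f(B^n)-\e[f(B^n)\,|\,\G_\eps]\|_2^2\,,\\
\Cov\big(f(B^n),f(\tilde B^n)\big)&=\Var\big(\e[f(B^n)\,|\,\G_\eps]\big)\,.
\end{aligned}
\end{equation}
Let $(\F_t)_{t\ge\eps}$ be the usual filtration of $(B,\tilde B)$. After time $\eps$, all the
$B^k$ and $\tilde B^k$ are $(\F_t)$-Brownian motions, and $d\tilde B^k=\tilde h^k\,dB$. We put
\[D^k=B^k-\tilde B^k,\qquad\delta_k=\eps^{2^{-k}}.\]
We often use the following consequence of Tanaka's formula.
\begin{itemize}
\item[$(*)$] If $B^k$ and $\tilde B^k$ do not vanish and have the same sign on $(u,t)$, then
$|D^{k+1}_t-D^{k+1}_u|=|D^k_t-D^k_u|$.
\end{itemize}

The first lemma is a form of the estimate of Barlow and Yor \cite{by}.

\begin{lemma}\label{stab}
Let $X$ and $Y$ be Brownian motions in one filtration, with arbitrary starting points. Let
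$R\le t$ be a stopping time and $\Delta=\sup_{s\le R}|X_s-Y_s|$. Then for $p\ge2$,
\[\Big\|\sup_{s\le R}\Big|\int_0^s\sgn(X)\,dX-\int_0^s\sgn(Y)\,dY\Big|\Big\|_p
\le C_p\,t^{1/4}\|\Delta\|_p^{1/2}.\]
\end{lemma}

\begin{proof}
Write the difference as $\int\sgn(X)\,d(X-Y)+\int(\sgn X-\sgn Y)\,dY$ and apply the
Burkholder-Davis-Gundy inequalities. The first integral contributes at most
$C_p\min(\sqrt t,\|\Delta\|_p)$. When the two signs differ, $|X|\le\Delta$. So the quadratic
variation of the second integral is at most $8\Delta L^*$, where $L^*$ is the supremum over all
levels of the local times of $X$ at time $t$. We conclude by the Cauchy-Schwarz inequality and
the bound $\|L^*\|_p\le C_p\sqrt t$ of \cite{by}.
\end{proof}

For $t\ge1$, let $u_k=t^{-1/2}\|\sup_{s\le t}|D^k_s|\|_p$. The supremum of $|D^k|$ over
$[0,\eps]$ has norm at most $C_p\sqrt\eps$, and $D^1$ is constant after time $\eps$. Hence
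$u_1\le C_p\delta_1$, and Lemma \ref{stab} gives $u_{k+1}\le C_p(\sqrt\eps+\sqrt{u_k})$.
By induction, with a larger constant,
\begin{equation}\label{upper}
\Big\|\sup_{s\le t}|D^k_s|\Big\|_p\le C_p\sqrt t\;\delta_k\,,\qquad k\ge1,\ t\ge1.
\end{equation}

Let $\zeta$ be an independent exponential time of rate $1/2$. A Brownian motion reaches a given
point at distance $x$ before $\zeta$ with probability $e^{-x}$. We write
$D^k_*=\sup_{s\le\zeta}|D^k_s|$ for $k\ge1$. Since $D^0$ vanishes after time $\eps$, we set $D^0_*=0$.
Then $\|D^k_*\|_2\le C\delta_k$ for all $k\ge0$.

\subsection{A Fourier estimate}

Fix $k\ge2$, and write $\delta=\delta_k$ and $X=B^{k-1}$. Thus $\delta_{k-1}=\delta^2$,
$\delta_{k-2}=\delta^4$ and $\eps\le\delta^4$. For $\kappa\in(0,1]$, let $\sigma_0$ be the
first zero of $X$ after its first passage at $-2\kappa$. Note that
$\p(\sigma_0>\zeta)=1-e^{-4\kappa}\le4\kappa$.

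\begin{lemma}\label{fourier}
If $\delta^{1/8}\le\kappa\le1$ and $|\xi|\le\delta^{-5/4}$, then
\[\Big|\e\big[e^{i\xi D^k_\zeta};\,\sigma_0\le\zeta\big]\Big|\le
2\,\e\,\phi(D^{k-1}_\zeta)+C\delta^{1/4},\qquad\mbox{where }\
\phi(y)=\frac1{1+\kappa\xi^2|y|/2}\,.\]
\end{lemma}

\begin{proof}
For $j\ge0$, let $\tau_j$ be the first passage of $X$ at $-\kappa$ after $\sigma_j$, and let
$\sigma_{j+1}$ be the next zero of $X$. Put $y_j=D^{k-1}_{\sigma_j}$ and
\[\Omega_0=\{\sigma_0\ge\eps\}\in\F_\eps,\qquad
E_j=\Omega_0\cap\{\sigma_j\le\zeta<\sigma_{j+1}\},\]
and let $\varrho=\inf\{t\ge\eps:|D^{k-2}_t|\ge\kappa\}$. The inequalities of Doob and Markov
give $\p(\Omega_0^c)+\p(\varrho\le\zeta)\le C\delta$.

By (\ref{sko}), $|B^{k-2}|\ge\kappa$ on $[\sigma_j,\tau_j]$. So $(*)$ shows that $D^{k-1}$ is
almost constant there. More precisely, on $\Omega_0$,
\begin{equation}\label{frozen}
|D^{k-1}_t-y_j|\le2D^{k-2}_*\qquad\mbox{for }\ \sigma_j\le t\le\tau_j\wedge\varrho\wedge\zeta.
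\end{equation}

Let $L^x$ be the local time of $X$ at level $x$, and let $G_j$ be the increment of $L^{y_j}-L^0$ over
$[\sigma_j,\tau_j\wedge\zeta]$. We first show that
\begin{equation}\label{replace}
\e\Big[\big|e^{i\xi D^k_\zeta}-e^{i\xi(D^k_{\sigma_j}+G_j)}\big|;\,E_j\Big]
\le C(|\xi|\delta^2+\delta)\le C\delta^{3/4}.
\end{equation}
Condition on $\zeta$ and apply Lemma \ref{stab}, from time $\sigma_j$, to $\tilde B^{k-1}$ and
$X-y_j$. By (\ref{frozen}), the increment of $\tilde B^k$ over
$[\sigma_j,\tau_j\wedge\varrho\wedge\zeta]$ differs from that of $\int\sgn(X-y_j)\,dX$ by a term
whose $L^2$ norm on $\Omega_0$ is at most $C\delta^2$. By Tanaka's formula, the increment of
$\int(\sgn X-\sgn(X-y_j))\,dX$ over $[\sigma_j,\tau_j\wedge\zeta]$ differs from $G_j$ by at most
$2D^{k-1}_*$. It remains to consider $[\tau_j,\zeta]$ when $\tau_j<\zeta<\sigma_{j+1}$. The
probability that $X$ reaches $-\delta$ but not $0$ during this interval is at most $\delta$,
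and $\p(D^{k-1}_*>\delta)\le C\delta$. Outside these two events, $X$ and $\tilde B^{k-1}$ are
negative on $[\tau_j,\zeta]$, so $|D^k_\zeta-D^k_{\tau_j}|\le2D^{k-1}_*$ by $(*)$. This proves
(\ref{replace}).

Next we compute the contribution of $G_j$. Fix $y$ with $|y|\le\kappa/2$. For a Brownian motion
started at $x>-\kappa$, let $\tau$ be its first passage at $-\kappa$ and $\sigma$ its next zero.
With $A=L^y-L^0$, set
\[u(x)=\e_x\big[e^{i\xi A_{\tau\wedge\zeta}};\,\zeta<\sigma\big],\qquad
q(x)=\p_x(\zeta<\sigma)=1-e^{-x-2\kappa},\]
\[\Gamma_{xz}=\e_x\big[L^z_{\tau\wedge\zeta}\big]=e^{-|x-z|}-e^{-x-z-2\kappa}.\]
Since $e^{i\xi A_R}=1+i\xi\int_0^Re^{i\xi(A_R-A_t)}\,dA_t$, the Markov property yields Kac's
equation
\[u(x)=q(x)+i\xi\big(\Gamma_{xy}\,u(y)-\Gamma_{x0}\,u(0)\big).\]
Taking $x=0$ and $x=y$ and solving the two equations, we obtain
\[u(0)=\frac{q(0)+i\xi\big(\Gamma_{0y}\,q(y)-\Gamma_{yy}\,q(0)\big)}
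{1+i\xi(\Gamma_{00}-\Gamma_{yy})+\xi^2(\Gamma_{00}\Gamma_{yy}-\Gamma_{0y}^2)}\,.\]
Here $|\Gamma_{0y}q(y)-\Gamma_{yy}q(0)|\le C|y|$ and
\[\Gamma_{00}\Gamma_{yy}-\Gamma_{0y}^2=\min(\Gamma_{00},\Gamma_{yy})\,(1-e^{-2|y|})
\ge\kappa|y|/2\,.\]
Moreover $q(0)\le2(1-e^{-\kappa})=2\,\p_0(\zeta<\tau)$. Therefore
\begin{equation}\label{kac}
|u(0)|\le2\,\p_0(\zeta<\tau)\,\phi(y)+C|\xi||y|\,.
\end{equation}

We apply (\ref{kac}) at time $\sigma_j$ with $y=y_j$, using the lack of memory of $\zeta$ and the bound
$\p(D^{k-1}_*>\kappa/2)\le C\delta$. Together with (\ref{replace}), this gives
\[\Big|\e\big[e^{i\xi D^k_\zeta};\,E_j\big]\Big|\le
2\,\e\big[\phi(y_j);\,E_j\cap\{\zeta<\tau_j\}\big]+\min\big(C\delta^{3/4},e^{-2\kappa j}\big).\]
The minimum is allowed because the left-hand side is at most
$\p(\sigma_j\le\zeta)\le e^{-2\kappa j}$. These minima add up to at most
$C\delta^{3/8}\sum_je^{-\kappa j}\le C\delta^{1/4}$. Finally, the $E_j$ are disjoint and $\phi$ has
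Lipschitz constant at most $\delta^{-5/2}$. So by (\ref{frozen}), replacing each $y_j$ by
$D^{k-1}_\zeta$ costs at most $C(\delta^{3/2}+\delta)$ in total.
\end{proof}

We deduce that $D^k$ is really of order $\delta_k$. It matters below that the exponent $2/3$
exceeds $1/2$.

\begin{lemma}\label{ball}
There is a universal constant $A_0$ such that, for all $k\ge1$ and $\theta\ge\delta_k^{1/8}$,
\[\p\big(|D^k_\zeta|\le\theta\delta_k\big)\le A_0\,\theta^{2/3}.\]
\end{lemma}

\begin{proof}
We may suppose that $\theta\le1$. On $\{\zeta\ge\eps\}$, the variable $D^1_\zeta$ is the difference of the
local times at $0$ of the two bridges. Given $B_1=x$, the local time of $B$ at $0$ up to time $1$ has
density $(|x|+l)e^{-|x|l-l^2/2}\le|x|+1$. By scaling,
$\p(|D^1_\zeta|\le\theta\delta_1)\le4\theta+\eps\le5\theta$.

Let $k\ge2$ and assume the bound at rank $k-1$, with $A_0\ge5$. Put $\kappa=\theta^{2/3}$ and
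$Y=|D^{k-1}_\zeta|/\delta^2$. Esseen's inequality \cite{es} states that
$\mu([-l,l])\le Cl\int_{-1/l}^{1/l}|\hat\mu(\xi)|\,d\xi$ for any finite positive measure $\mu$.
We use it with $l=\theta\delta$ and $\mu=\p(D^k_\zeta\in\cdot\,,\,\sigma_0\le\zeta)$. Lemma
\ref{fourier} then gives
\begin{align*}
\p(|D^k_\zeta|\le\theta\delta)&\le4\kappa+C\delta^{1/4}
+C\,\e\int_0^1\frac{du}{1+u^2Y/(2\theta^{4/3})}\\
&\le C\theta^{2/3}+C\,\e\min\big(1,\theta^{2/3}Y^{-1/2}\big).
\end{align*}
Since $\theta^{4/3}\ge\delta^{1/6}\ge\delta_{k-1}^{1/8}$, the induction hypothesis bounds the
last expectation by
\[\int_0^1\p\big(Y\le\theta^{4/3}z^{-2}\big)\,dz\le
\int_0^\infty\min\big(1,A_0\theta^{8/9}z^{-4/3}\big)\,dz=4A_0^{3/4}\theta^{2/3}.\]
The constant $C$ does not depend on $A_0$, so it suffices to choose $A_0\ge C(1+4A_0^{3/4})$.
\end{proof}

\subsection{Smoothness of the conditional law}

We fix an even $C^\infty$ function $\varphi$, supported in $[-1,1]$, such that
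$0\le\varphi\le1$, $\int\varphi=1$, and $\varphi\ge1/2$ on $[-1/2,1/2]$. Let
$\psi(x)=(x\varphi(x))'$, and write $\varphi_a(x)=a^{-1}\varphi(x/a)$ and
$\psi_a(x)=a^{-1}\psi(x/a)$. The function $\psi$ is even, $\int\psi=0$, and
\begin{equation}\label{scales}
\varphi_a-\varphi_{a_0}=\int_a^{a_0}\psi_b\,\frac{db}b\,,\qquad0<a\le a_0.
\end{equation}
We keep $k\ge2$ and $\delta=\delta_k$, and we denote by $\nu_t$ the conditional law of $B^k_t$ given
$\G_\eps$. This law is spread over a length of order $\delta$. The next lemma says that it has
almost no oscillation at a slightly smaller scale.

\begin{lemma}\label{flat}
If $a=\delta^{9/8}$, then $\e\,\|\psi_a*\nu_\zeta\|_{L^1(\mathbb R)}\le Ca^{1/99}$.
\end{lemma}

\begin{proof}
Take $\kappa=\delta^{1/88}=a^{1/99}$ and
$\mu=\p(B^k_\zeta\in\cdot\,,\,\sigma_0\le\zeta\,|\,\G_\eps,\zeta)$. Then $\mu\le\nu_\zeta$, and
the expected mass of $\nu_\zeta-\mu$ is at most $4\kappa$. If $\tilde\sigma_0$ is defined from
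$\tilde B$ as $\sigma_0$ is from $B$, then
\[\e|\hat\mu(\xi)|^2=\e\big[e^{i\xi D^k_\zeta};\,\sigma_0\le\zeta,\ \tilde\sigma_0\le\zeta\big].\]
Suppose that $D^{k-1}_*\le\delta$, and that $X$ visits $-2\kappa-\delta$ and then $\delta$ before
$\zeta$. Then $\tilde\sigma_0\le\zeta$. Hence
\[\p(\sigma_0\le\zeta<\tilde\sigma_0)\le C\delta+e^{-4\kappa}-e^{-4\kappa-3\delta}\le C\delta.\]
By Lemma \ref{ball}, $\p(|D^{k-1}_\zeta|\le z\delta^2)\le A_0(z^{2/3}+\delta^{1/6})$ for all
$z>0$. So Lemma \ref{fourier} gives, for $|\xi|\le\delta^{-5/4}$,
\[\e|\hat\mu(\xi)|^2\le C(\kappa\xi^2\delta^2)^{-2/3}+C\delta^{1/6}
\le C\kappa^{-2/3}\delta^{1/6}\big(1+|a\xi|^{-4/3}\big).\]
For the other values of $\xi$ we have $|a\xi|>\delta^{-1/8}$, and we use $|\hat\mu|\le1$. The
function $\hat\psi$ is smooth, vanishes at $0$ and decreases rapidly. Plancherel's formula therefore
gives
\[\e\,\|\psi_a*\mu\|_{L^2(\mathbb R)}^2\le Ca^{-1}\kappa^{-2/3}\delta^{1/6}
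=C\kappa^{-2/3}\delta^{-23/24}.\]
Let $U$ be the interval of length $4\delta/\kappa$ centered at the mean of $\nu_\zeta$. By the
Cauchy-Schwarz inequality,
$\e\int_U|\psi_a*\mu|\le C(\kappa^{-5/3}\delta^{1/24})^{1/2}=C\kappa$. The expected variance of
$\nu_\zeta$ is $\frac12\e(D^k_\zeta)^2\le C\delta^2$. So Chebyshev's inequality gives
$\e\int_{U^c}|\psi_a*\mu|\le C\kappa^2$.
\end{proof}

Lemma \ref{flat} concerns a typical point of the line. We need the same information at the
origin, where the sign changes.

\begin{lemma}\label{origin}
Let $0<t_1<t_2$. There is a constant $C$, depending on $t_1$ and $t_2$, such that for
$a=\delta^{9/8}$,
\[\int_{t_1}^{t_2}\e\,\big|\e[\psi_a(B^k_s)\,|\,\G_\eps]\big|\,ds\le Ca^{1/297}.\]
\end{lemma}

\begin{proof}
The left-hand side is bounded, so we may suppose that $a$ is small. Put $\tau=a^{1/99}$; then
$\tau\le t_1/2$ and $\eps\le t_1/4$. For $s\in[t_1,t_2]$, let
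\[u=s-\tau,\qquad Z=\tilde B^k_s-\tilde B^k_u,\qquad V=B^k_u+Z.\]
By the Markov property, $\nu_u$ is $\F_u$-measurable. The variable $Z$ is independent of $\F_u$,
and its density is bounded by $\tau^{-1/2}$. Since
$\e[\psi_a(V)\,|\,\tilde B]=(\psi_a*\nu_u)(-Z)$, we get
\[\e\,\big|\e[\psi_a(V)\,|\,\tilde B]\big|\le\tau^{-1/2}\,\e\,\|\psi_a*\nu_u\|_{L^1(\mathbb R)}.\]
The density of $\zeta$ is bounded below on $[0,t_2]$. So by Lemma \ref{flat}, the integral in $s$ of
the right-hand side is at most $C\tau^{1/2}$. As
$\e[\psi_a(B^k_s)\,|\,\G_\eps]=\e[\psi_a(B^k_s)\,|\,\tilde B]$, it remains to prove that
\begin{equation}\label{swap}
\e\,|\psi_a(B^k_s)-\psi_a(V)|\le C\tau^{1/3}.
\end{equation}

The difference vanishes outside $H=\{|B^k_s|\le a\}\cup\{|V|\le a\}$. Given $\F_{t_1/4}$, both
$B^k_s$ and $V$ are Gaussian with variance $s-t_1/4$, so $\p(H\,|\,\F_{t_1/4})\le Ca$. Consider
the events
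\begin{align*}
H_1&=\Big\{\min_{t\le t_1/4}B^k_t\le-4\tau^{1/3}\Big\},\\
H_2&=\Big\{\sup_{t\le t_2}|D^{k-1}_t|\le a^{3/2},\quad
\sup_{u\le t\le s}|B^k_t-B^k_u|\le\tau^{1/3},\quad|Z|\le\tau^{1/3}\Big\}.
\end{align*}
We have $\p(H\cap H_1^c)\le Ca\tau^{1/3}$. Since $\delta_{k-1}=a^{16/9}$, the estimate
(\ref{upper}) with $p=8$ and Gaussian tail bounds give $\p(H_2^c)\le Ca^2$. On
$H\cap H_1\cap H_2$ we have $B^k\ge-3\tau^{1/3}$ on $[u,s]$. Hence
$|B^{k-1}|\ge\tau^{1/3}>a^{3/2}$ on $[u,s]$, by (\ref{sko}). Then $(*)$ gives
$|B^k_s-V|=|D^k_s-D^k_u|\le2a^{3/2}$. Using $|\psi_a|\le C/a$ and $|\psi_a'|\le C/a^2$, we
bound the left-hand side of (\ref{swap}) by $C(\tau^{1/3}+a+a^{1/2})$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

Fix an interval $I=[t_1,t_2]$ with $0<t_1<t_2$. We call a measurable process $g$
{\it $\eps$-admissible} if $|g|\le1$ and if $g$ and $B$ are conditionally independent given
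$\G_\eps$. The heart of the proof is that no such process can follow the sign $h^n$.

\begin{proposition}\label{key}
For every $\alpha\in(0,1)$, there is an integer $m$, depending only on $\alpha$ and $I$, with the
following property. If $n\ge m+2$, $\eps^{2^{m-n}}\ge1/2$ and $g$ is $\eps$-admissible, then
\[\e\Big[\Big(\frac1{|I|}\int_Ig_th^n_t\,dt\Big)^2\Big]\le\alpha\,.\]
\end{proposition}

We observe $gh^k$ through a short random window. From now on, $s$ is uniform on $I$ and
independent of everything else. For $r\in(0,1]$, we define two functions of $v\in[0,1]$:
\[F^k(v)=(gh^k)_{s+r^2v}\,,\qquad S^k(v)=\sgn\big(B^k_{s+r^2v}\big).\]
Thus $F^{k+1}=F^kS^k$. The following lemma says that conditioning $B^k_s$ to be extremely small
biases $F^k$ hardly more than conditioning it to be moderately small.

\begin{lemma}\label{palm}
Let $k\ge2$, let $\eps^{2^{-k}}\ge1/2$, and let $g$ be $\eps$-admissible. Let $w$ be a functional
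of functions from $[0,1]$ to $[-1,1]$, such that $0\le w\le1$ and
$|w(F)-w(F')|\le4\int_0^1|F-F'|$. Then for $0<a\le a_0\le1/4$,
\[\Big|\e\big[w(F^k)\,\varphi_a(B^k_s)\big]-\e\big[w(F^k)\,\varphi_{a_0}(B^k_s)\big]\Big|
\le C_0\,a_0^{1/297},\]
where $C_0$ depends only on $I$ and $\varphi$.
\end{lemma}

\begin{proof}
By (\ref{scales}), it suffices to show that $|\e[w(F^k)\psi_b(B^k_s)]|\le Cb^{1/297}$ for
$0<b\le1/4$. We use a different perturbation for each $b$. Put $\delta=b^{8/9}\le1/2$ and
$\eps'=\delta^{2^k}\le\eps$. Since $\G_\eps\subset\G_{\eps'}\subset\sigma(B)$, the process $g$ is
also $\eps'$-admissible. Let $\tilde B$ be an $\eps'$-copy of $B$, chosen so that $B$, $\tilde B$
and $g$ are conditionally independent given $\G_{\eps'}$. Define $\tilde F^k$ from $g\tilde h^k$.

After time $\eps'$ we have $d\langle D^k\rangle=2|h^k-\tilde h^k|\,dt$. Since $\eps'\le\delta^2$,
the estimate (\ref{upper}) gives
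\[\e\,|w(F^k)-w(\tilde F^k)|\le C\,\e\int_0^{t_2+1}|h^k_t-\tilde h^k_t|\,dt\le C\delta^2.\]
Replacing $F^k$ by $\tilde F^k$ therefore costs at most $C\delta^2/b=Cb^{7/9}$. By conditional
independence and Lemma \ref{origin}, applied with $\eps'$,
\[\big|\e[w(\tilde F^k)\,\psi_b(B^k_s)]\big|\le
\frac1{|I|}\int_I\e\,\big|\e[\psi_b(B^k_t)\,|\,\G_{\eps'}]\big|\,dt\le Cb^{1/297}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition $\ref{key}$]
If $gh^n$ has a non negligible mean, we shall find a scale at which it oscillates very little.
On the other hand, Lemma \ref{palm} will show that the last iterations create more oscillation than that at
this scale.

\medskip\noindent{\it Step $1$: the effect of one iteration.}
Let $\|\cdot\|$ be the norm of $L^2[0,1]$ and let $\bar F=\int_0^1F$. Given $N\ge2$, let $\Pi$ be the
operator which averages over each of the $N$ intervals $[j/N,(j+1)/N)$. For $|F|\le1$, set
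\[\mm(F)=\bar F^2,\qquad\vv(F)=\|\Pi F-\bar F\|^2=\|\Pi F\|^2-\bar F^2.\]
Both functionals are even and satisfy the assumptions of Lemma \ref{palm}.

Let $S$ take values in $\{-1,1\}$ and write
\[\bar FS=FS-(\Pi F-\bar F)S-(F-\Pi F)S.\]
We apply the orthogonal projection $G\mapsto\Pi G-\bar G$ to this identity. Since
$\Pi[(F-\Pi F)S]=\Pi[(F-\Pi F)(S-\Pi S)]$, we get
\[|\bar F|\,\|S-\bar S\|\le\sqrt{\vv(FS)}+\sqrt{\vv(F)}+3\|S-\Pi S\|.\]
Squaring, and noting that $\vv(FS)=\vv(F)$ when $S$ is constant, we obtain
\begin{equation}\label{onestep}
\vv(FS)-\vv(F)\ge\tfrac13\,\mm(F)\,\|S-\bar S\|^2
-2\,\vv(F)\,\ind_{\{S\text{ not constant}\}}-9\|S-\Pi S\|^2.
\end{equation}

Let $W$ be a Brownian motion on $[0,1]$ and $S_x=\sgn(x+W)$. Put
\[\omega_1(b)=\sup_{|x|\le b}\p\big(\|S_x-\bar S_x\|^2<b\big),\qquad
\omega_2(K)=\int_{|x|\ge K}\p(S_x\text{ not constant})\,dx,\]
\[\omega_3(N)=\int_{\mathbb R}\e\,\|S_x-\Pi S_x\|^2\,dx.\]
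Since $W$ spends positive time on each side of $0$, we have $\omega_1(b)\to0$ as $b\to0$. Moreover
$\omega_2(0)<\infty$, and $\omega_2$ and $\omega_3$ tend to $0$ at infinity by dominated
convergence.

Choose $c_1\in(0,1]$ and $C_1$ such that, for $t\in I$, the density of $B_t$ is at least
$c_1$ on $[-1,1]$ and at most $C_1$ everywhere. Given $B^k_s=rx$, the function $S^k$ has the
law of $S_x$. In particular,
\begin{equation}\label{rare}
\p(S^k\text{ not constant})\le C_2\,r,\qquad\mbox{where }\ C_2=C_1\omega_2(0).
\end{equation}
We also have $br\varphi_{br}\le\ind_{[-br,br]}$ and $\ind_{[-Kr,Kr]}\le4Kr\varphi_{2Kr}$. So
taking expectations in (\ref{onestep}) yields
\begin{equation}\label{growth}
\begin{aligned}
\frac1r\,\e\big[\vv(F^{k+1})-\vv(F^k)\big]\ge{}&
\frac{b^2}3\Big(\e\big[\mm(F^k)\,\varphi_{br}(B^k_s)\big]-2C_1\omega_1(b)\Big)\\
&-8K\,\e\big[\vv(F^k)\,\varphi_{2Kr}(B^k_s)\big]\\
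&-2C_1\omega_2(K)-9C_1\omega_3(N).
\end{aligned}
\end{equation}

\medskip\noindent{\it Step $2$: choice of the constants.} We choose, in this order:
\begin{itemize}
\item $b\in(0,1]$ with $2C_1\omega_1(b)\le c_1\alpha/8$, and we put $\vartheta=b^2c_1\alpha/12$;
\item $K\ge1$ and $N\ge2$ with $2C_1\omega_2(K)+9C_1\omega_3(N)\le\vartheta/4$;
\item $a_0\in(0,1/4]$ with $8KC_0\,a_0^{1/297}\le\vartheta/8$;
\item $\gamma>0$ with $8K(1+C_2)\gamma/a_0\le\vartheta/8$, and we put $\eta=\vartheta\gamma/8$.
\end{itemize}
Note that $C_0a_0^{1/297}$ and $C_2\gamma/a_0$ are both at most $c_1\alpha/32$. Since $T$ is ergodic
\cite{li}, the mean ergodic theorem and dominated convergence in $s$ give
\begin{equation}\label{erg}
\e\,\Big|\frac1J\sum_{k=0}^{J-1}\varphi_{a_0}(B^k_s)-\e[\varphi_{a_0}(B_s)\,|\,s]\Big|
\le\frac{c_1\alpha}{16}
\end{equation}
for all $J$ larger than some $J_0\ge1$. Finally, we take $r_0>0$ such that
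\[2Kr_0\le a_0,\qquad\lfloor\gamma/r_0\rfloor>J_0,\qquad4r_0^2/|I|\le\min(\alpha/2,\eta).\]
We put $r_j=r_0N^{-j/2}$, $l=\lceil2/\eta\rceil$ and $m=\lceil\gamma/r_l\rceil$. None of these
constants depends on $n$, $\eps$ or $g$.

\medskip\noindent{\it Step $3$: a scale with little oscillation.}
Suppose that $n$, $\eps$ and $g$ satisfy the assumptions of the proposition but not its
conclusion. Let $Q(r)$ be the value of $\e\,\mm(F^n)$ at scale $r$. The average of $\bar F^n$ over $s$
differs from $|I|^{-1}\int_Igh^n$ by at most $2r^2/|I|$. So Jensen's inequality gives
$Q(r)\ge\alpha/2$ for $r\le r_0$.

A window of scale $r_j$ is the union of $N$ windows of scale $r_{j+1}$. Hence, at scale $r_j$,
\[\e\,\vv(F^n)\le Q(r_{j+1})-Q(r_j)+r_0^2/|I|.\]
Summing over $0\le j<l$, we find a scale $r=r_j$ at which
\begin{equation}\label{quiet}
\e\,\vv(F^n)\le\eta\qquad\mbox{and}\qquad\e\,\mm(F^n)\ge\alpha/2.
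\end{equation}
We fix this scale and put $J=\lfloor\gamma/r\rfloor$. Then $J_0<J\le m$ and $Jr\ge\gamma/2$.

\medskip\noindent{\it Step $4$: the contradiction.}
Lemma \ref{palm} applies to every $k$ with $n-J\le k<n$. By (\ref{rare}), outside an event of
probability at most $C_2\gamma$, we have $F^k=\pm F^n$ for all these $k$. Since
$0\le\varphi_{a_0}\le1/a_0$, it follows that
\[8K\,\e\big[\vv(F^k)\,\varphi_{2Kr}(B^k_s)\big]\le
8K\Big(\frac{\eta+C_2\gamma}{a_0}+C_0a_0^{1/297}\Big)\le\frac\vartheta4\,.\]
In the same way, using the stationarity of $(B^k)$, the bound (\ref{erg}) and the inequality
$\e[\varphi_{a_0}(B_s)\,|\,s]\ge c_1$, we get
\begin{align*}
\frac1J\sum_{k=n-J}^{n-1}\e\big[\mm(F^k)\,\varphi_{br}(B^k_s)\big]
&\ge\e\Big[\mm(F^n)\,\frac1J\sum_{k=n-J}^{n-1}\varphi_{a_0}(B^k_s)\Big]-\frac{c_1\alpha}{16}\\
&\ge\frac{c_1\alpha}2-\frac{c_1\alpha}8\,.
\end{align*}
So the average over these $k$ of the right-hand side of (\ref{growth}) is at least
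$\vartheta-\vartheta/4-\vartheta/4$. The left-hand sides telescope and $\vv\ge0$, whence
\[\e\,\vv(F^n)\ge Jr\vartheta/2\ge\gamma\vartheta/4=2\eta.\]
This contradicts (\ref{quiet}).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main1}$]
By density, the convergences need only be proved for bounded continuous $f$.

\medskip\noindent{\it Sufficiency in $(ii)$.} Decreasing $\eps_n$ enlarges $\G_{\eps_n}$. So we may
replace $\eps_n$ by $\min(\eps_n,1/n)$, which preserves the condition $\lambda_n\to0$. Let
$\tilde B$ be an $\eps_n$-copy of $B$. The process $g=\tilde h^n$ is $\eps_n$-admissible, and for
fixed $m$ we have $\eps_n^{2^{m-n}}=e^{-2^m\lambda_n}\to1$. Proposition \ref{key} thus shows that
$\int_{t_1}^{t_2}h^n\tilde h^n\,dt\to0$ in probability for all $0<t_1<t_2$. The same then holds for
$t_1=0$.

We conclude by the characteristic function argument of \cite{pr1}. Let $u$ and $\tilde u$ be
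deterministic step functions with compact support, and let $H=uh^n+\tilde u\tilde h^n$. Then
\[\e\exp\Big(i\int_{\eps_n}^\infty H_t\,dB_t+\frac12\int_{\eps_n}^\infty H_t^2\,dt\Big)=1.\]
The second integral is uniformly bounded and tends in probability to $\int(u^2+\tilde u^2)$.
The first one differs from $\int u\,dB^n+\int\tilde u\,d\tilde B^n$ by a term which tends to $0$ in
$L^2$. Hence the tight sequence $(B^n,\tilde B^n)$ converges in law to a pair of independent
Brownian motions, and (\ref{copy}) gives the result. It passes to the smaller $\sigma$-fields
$\sigma(B_{j\eps_n},\,j\ge1)$.

\medskip\noindent{\it Sufficiency in $(i)$.} Here it is enough to treat the smaller $\sigma$-fields.
Write $[t]=\eps\lfloor t/\eps\rfloor$, and define $\hat B^0=B$ and
$\hat B^{k+1}=\int\sgn(\hat B^k_{[t]})\,d\hat B^k_t$. These are Brownian motions, and their values
on the grid $\eps\mathbb N$ are functions of $(B_{j\eps})_{j\ge1}$. Fix $t_0\ge1$ and let
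$u_k=\|\sup_{t\le t_0}|B^k_t-\hat B^k_{[t]}|\|_2$. For any Brownian motion $W$ we have
$\|\sup_{t\le t_0}|W_t-W_{[t]}|\|_2\le C\eps^{1/4}$, with $C$ depending on $t_0$. So
$u_0\le C\eps^{1/4}$, and the proof of Lemma \ref{stab} gives
$u_{k+1}\le C(\sqrt{u_k}+\eps^{1/4})$. By induction, $u_k\le C\delta_k^{1/4}$. For $\eps=\eps_n$, this
reads $u_n\le Ce^{-\lambda_n/4}\to0$. Thus $B^n$ is approximated locally uniformly, in
probability, by the linear interpolation of the grid values of $\hat B^n$. The result follows.

\medskip\noindent{\it Necessity in $(i)$.} Suppose that $\lambda_n$ is bounded along a subsequence.
Choose $\delta>0$ such that $A_0\delta^{1/12}<1$ and such that $\eps_n'=\delta^{2^n}\le\eps_n$ along
this subsequence. If the convergence in $(i)$ held, it would also hold for $\eps'_n$. By
(\ref{copy}), for $\eps'_n$-copies we would have $D^n_t\to0$ in $L^2$ for each $t$, and hence
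$D^n_\zeta\to0$ in probability. This contradicts Lemma \ref{ball} with $\theta=\delta^{1/8}$.

\medskip\noindent{\it Necessity in $(ii)$.} Suppose that $\lambda_n\ge\lambda>0$ along a subsequence,
and take $\eps_n$-copies. Since $\delta_{n-j}\le e^{-2^j\lambda}$, the estimate (\ref{upper})
allows us to fix $j$ such that $\|D^{n-j}_1\|_2\le1$ for all $n>j$ in this subsequence. Along a further
subsequence, $(B^{n-j},\tilde B^{n-j})$ converges in law to a pair $(X,Y)$. As $\eps_n\to0$,
this pair is a martingale with Brownian components. Moreover $\e(X_1-Y_1)^2\le1$, so
$\langle X,Y\rangle$ is not identically zero.

The two marginal laws do not depend on $n$. Hence
$\e[f(B^{n-j})f'(\tilde B^{n-j})]\to\e[f(X)f'(Y)]$ for all $f,f'\in L^2$, and not only for bounded continuous
ones. If the convergence in $(ii)$ held, $T^jX$ and $T^jY$ would therefore be independent, and their
covariation would vanish. This is impossible, because $\langle T^jX,T^jY\rangle$ has the same
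total variation as $\langle X,Y\rangle$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

The L\'evy transformation commutes with continuous time changes. So for a divergent $M$,
\[(T^nM)_t=(T^n\beta^M)_{\langle M\rangle_t},\qquad t\ge0.\]

Assume $(i)$ and let $M_n\in\mathcal M_{\eps_n}$. Let $f$ and $f'$ be bounded continuous
functionals. By the definition of $\mathcal M_{\eps_n}$ and Theorem \ref{main1} $(ii)$,
\[\big|\Cov\big(f(T^n\beta^{M_n}),f'(\langle M_n\rangle)\big)\big|\le
\|f'\|_\infty\,\big\|\e[f(T^nB)\,|\,\G_{\eps_n}]-\e f(B)\big\|_2\longrightarrow0.\]
Hence every limit point of the tight sequence $(T^n\beta^{M_n},\langle M_n\rangle)$ consists of a
Brownian motion and an independent continuous clock. Composition is continuous for locally uniform
convergence, so $(ii)$ follows.

For the converse we use a clock with two speeds, as in \cite{dey} and \cite{cv}. Suppose that
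$(i)$ fails. By Theorem \ref{main1} $(ii)$ and density, there are $t_0\ge1$ and a continuous functional $f$
of the path on $[0,t_0]$, with values in $[0,1]$, such that the variables
\[\xi_n=\e[f(T^nB)\,|\,\G_{\eps_n}]\]
satisfy $\Var\xi_n\to c>0$ along a subsequence. By the Markov property, $\xi_n$ is a
function of $(B_t)_{\eps_n\le t\le t_0}$. Thus the variables
\[A^n_t=t+\xi_n(t-t_0)^+\]
are stopping times for $B$. The martingale $M_n=(B_{A^n_t})_{t\ge0}$ satisfies $\beta^{M_n}=B$ and
$\langle M_n\rangle=A^n$. So it belongs to $\mathcal M_{\eps_n}$, and these quadratic variations
are tight.

Along a further subsequence, $(T^nB,\xi_n)$ converges in law to a pair $(\beta,\xi)$. Then $T^nM_n$
converges to $M=(\beta_{A_t})_{t\ge0}$, where $A_t=t+\xi(t-t_0)^+$. The increments of $\beta$
after $t_0$ are independent of $(\xi,(\beta_t)_{t\le t_0})$, since this holds for each $n$.
Hence $M$ is a martingale with $\beta^M=\beta$ and $\langle M\rangle=A$. But
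\[\Cov(f(\beta),\xi)=\lim\Var\xi_n=c>0,\]
so $M$ is not an Ocone martingale, and $(ii)$ fails.\qed

\end{document}
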